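\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\begin{document}

\title{Optimal shrinkage on real- and complex-valued autoregressive moving average processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask by how much the Bayesian predictive power spectral density based on the Jeffreys prior can be improved in a Gaussian $\mathrm{ARMA}(p,q)$ model. Let $\Lambda/N^2$ be the largest reduction of the Kullback--Leibler risk that any procedure achieves at all parameter values, locally uniformly, as the sample size $N$ grows. Put $n=p+q$, and let $\beta=1$ for real and $\beta=2$ for complex processes. We prove that $\Lambda$ is twice the bottom of the spectrum of the Laplacian of the model, and that $\Lambda=\beta n(n+1)$ for all AR and MA models. For every ARMA model we construct explicit proper priors that achieve at least $\beta(n+1)^2/4$, and we show that this order is optimal. In the complex case $|\Lambda-2n(n+1)|\le 8pq$. No K\"ahler structure, eigenfunction or asymptotic expansion is assumed.
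\end{abstract}

\section{Introduction}

We observe $z\in\F^N$ from a centered stationary Gaussian $\mathrm{ARMA}(p,q)$ process with unit innovation variance. Either $\F=\R$, or $\F=\C$ and the process is circular-symmetric. Throughout,
\[
n:=p+q\ge1,\qquad \beta:=\dim_\R\F,\qquad \av f:=\frac1{2\pi}\int_{-\pi}^{\pi}f(\omega)\,d\omega .
\]
A predictive power spectral density $\hat S$ is any measurable positive function of $z$ and $\omega$. Following \cite{K99}, we compare it with the true power spectral density $S_\theta$ through the risk
\[
R(\hat S\mid\theta):=\E_\theta \KL{S_\theta}{\hat S},\qquad
\KL{S}{S'}:=\frac\beta2\Bigl\langle \frac{S}{S'}-1-\log\frac S{S'}\Bigr\rangle .
\]
For a prior $\pi$, the Bayesian predictive power spectral density $\hat S_\pi$ is the posterior mean of $S_\theta$. The customary baseline is given by the Jeffreys prior $\pi_J$. We say that a sequence $\hat S=\hat S^{(N)}$ has \emph{gain at least $c$} if
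\begin{equation}\label{gain}
\liminf_{N\to\infty}\ \inf_{\theta\in K}\ N^2\bigl\{R(\hat S_{\pi_J}\mid\theta)-R(\hat S\mid\theta)\bigr\}\ge c
\end{equation}
for every compact subset $K$ of the parameter space. Let $\Lambda$ be the supremum of such $c$ over all sequences $\hat S$, Bayesian or not.

Komaki \cite{K06} showed that a prior improves on $\pi_J$ when its ratio to $\pi_J$ is super-harmonic. Tanaka and Komaki \cite{TK} carried this over to ARMA models, and left open the existence of such priors for $p+q\ge3$. For real $\mathrm{AR}(p)$, Tanaka \cite{T18} found a positive eigenfunction of the Laplacian; its square yields the gain $p(p-1)$. Choi and Mullhaupt \cite{CM1,CM2} showed that complex ARMA models are K\"ahler and built super-harmonic priors on them. Their argument does not apply to real models, and the improvement given by their priors based on the K\"ahler potential is of order $1/n$ near white noise. Oda and Komaki \cite{OK} computed the risk of a family of priors on a K\"ahler parameter space, assuming a positive eigenfunction and an asymptotic expansion. They found an eigenfunction for complex $\mathrm{AR}(p)$, with the constant gain $2p(p+1)$. None of these works bounds $\Lambda$ from above.

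We treat all real and complex ARMA models and prove
\begin{align*}
&\Lambda=\beta n(n+1) &&\text{if } pq=0,\\
&\beta(n+1)^2/4\le\Lambda\le Cn^2 &&\text{for all }p,q,\\
&|\Lambda-2n(n+1)|\le 8pq &&\text{if }\F=\C,
\end{align*}
where $C$ is an absolute constant. Thus no procedure beats the constant of \cite{OK} for complex $\mathrm{AR}(p)$, and the best constant for real $\mathrm{AR}(p)$ is $p(p+1)$. The lower bounds come from explicit proper priors, which also give super-harmonic priors for all real ARMA models. The upper bounds rest on the identity of $\Lambda/2$ with the bottom of the spectrum of the Laplacian. The link between second-order minimax risk and a principal eigenvalue is due to Levit \cite{L80,L82}; we prove the version needed here. For $pq>0$ we do not obtain a closed form for $\Lambda$, and we show that the formula $\beta n(n+1)$ can fail.

The baseline needs some care. For complex AR models the posterior mean of $S_\theta$ under $\pi_J$ is identically infinite, so the comparison in \cite{OK} cannot be read literally. We therefore restrict $\pi_J$ to sets that exhaust the parameter space as $N$ grows. The choice of these sets does not affect \eqref{gain}.

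Section~\ref{sec:bayes} states the risk asymptotics, and Section~\ref{sec:geom} describes the parameter space. Section~\ref{sec:main} contains the Main Theorem. The priors are analyzed in Section~\ref{sec:priors}, and the upper bounds for $pq>0$ are proved in Section~\ref{sec:upper}. Section~\ref{sec:example} treats real $\mathrm{ARMA}(1,1)$ and states what remains open.

\section{Bayesian predictive power spectral densities for ARMA processes}\label{sec:bayes}

Let $\theta\in\F^n=\R^{\beta n}$ list the nonconstant coefficients of
\[
a(w)=\prod_{i\le p}(1-\xi_iw),\qquad b(w)=\prod_{p<i\le n}(1-\xi_iw).
\]
The parameter space $\Theta$ is the open set on which all $|\xi_i|<1$ and $\Res:=\prod_{i\le p<j}(\xi_i-\xi_j)\ne0$. We omit the usual factor $1/2\pi$, which does not affect $D$, and put $S_\theta(\omega):=|b/a|^2(e^{-\sqrt{-1}\,\omega})$. Write $T_N(f)$ for the $N\times N$ Toeplitz matrix with symbol $f$, and $\Sigma_\theta:=T_N(S_\theta)$. The density $L_\theta$ of $z$ satisfies
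\[
\ell(\theta):=\log L_\theta(z)=-\tfrac\beta2\bigl(\log\det\Sigma_\theta+z^*\Sigma_\theta^{-1}z\bigr)+\text{const}.
\]
The Fisher metric is $g:=\frac\beta2\av{(d\log S_\theta)^2}$, and $\pi_J$ is its volume density. The symbols $\nabla$, $\dv$ and $\Delta=\dv\nabla$ refer to $g$.

A \emph{prior} is a smooth positive function $\pi$ on $\Theta$, possibly not integrable. Put $M(\theta):=\av{S_\theta+1/S_\theta}\ge2$. A \emph{cut-off} for $\pi$ is a sequence of Borel sets $\Theta_N\subset\Theta$ that eventually contain each compact subset of $\Theta$ and satisfy
\begin{equation}\label{cut}
\int_{\Theta_N}M^r\pi\,d\theta\le CN^C\quad\text{for some $r>1$ and $C<\infty$.}
\end{equation}
Every prior has a cut-off, namely a slowly growing sequence of compact sets. For $\pi\le C\pi_J$, formula \eqref{vol} below shows that $\Theta_N=\{\theta\in\Theta:\max_i|\xi_i|\le1-1/N\}$ is one. We define
\[
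\hat S_\pi:=\int_{\Theta_N}S_\theta L_\theta\,\pi\,d\theta\Big/\int_{\Theta_N}L_\theta\,\pi\,d\theta .
\]
We say that \emph{no cut-off is needed} if \eqref{cut} holds with $\Theta_N=\Theta$. For the Jeffreys prior a cut-off cannot be avoided in general.

\begin{prop}\label{prop:inf}
Let $\F=\C$, $q=0$ and $N\ge p$. Without a cut-off, the posterior based on $\pi_J$ is proper, but the posterior mean of $S_\theta(\omega)$ is $+\infty$ for all $z$ and $\omega$.
\end{prop}

The formula in the next proposition is that of \cite{K06,TK,OK}. We prove it with control of the expected remainder and without further hypotheses.

\begin{prop}\label{prop:risk}
Let $\pi=u^2\pi_J$ be a prior, with $u>0$. For any cut-offs for $\pi$ and $\pi_J$, uniformly on compact subsets of $\Theta$,
\[
N^2\bigl\{R(\hat S_{\pi_J}\mid\theta)-R(\hat S_\pi\mid\theta)\bigr\}=-2\,\frac{\Delta u}{u}+O(N^{-1/2}).
\]
\end{prop}

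\begin{prop}\label{prop:all}
For every sequence $\hat S$ and every real $v\in C_c^\infty(\Theta)$,
\[
\limsup_{N\to\infty}N^2\int\bigl\{R(\hat S_{\pi_J}\mid\theta)-R(\hat S\mid\theta)\bigr\}v^2\pi_J\,d\theta\le2\int|\nabla v|^2\pi_J\,d\theta .
\]
\end{prop}

The proofs are in Appendices~\ref{app:risk}--\ref{app:exist}.

\section{Parameter spaces for ARMA processes}\label{sec:geom}

Put $\epsilon_i:=1$ for $i\le p$ and $\epsilon_i:=-1$ for $i>p$. Let $\sigma_k:=\sum_i\epsilon_i\xi_i^k$ and $\sigma_k^+:=\sum_i\xi_i^k$. Since $\log(b/a)=\sum_{k\ge1}\sigma_kw^k/k$, Parseval's identity gives
\begin{equation}\label{metric}
g=\beta\sum_{k\ge1}\frac{|d\sigma_k|^2}{k^2}=\beta\sum_{i,j}\epsilon_i\epsilon_jG_{ij}\,d\xi_i\,d\bar\xi_j,\qquad G_{ij}:=\frac1{1-\xi_i\bar\xi_j}.
\end{equation}
Expressions in $d\xi_i$ are used only where the $\xi_i$ are distinct. Define
\[
\phi:=\prod_{i,j}(1-\xi_i\bar\xi_j)^{\epsilon_i\epsilon_j},\qquad
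\phi_+:=\prod_{i,j}(1-\xi_i\bar\xi_j),\qquad
\delta:=\prod_{i<j}|\xi_i-\xi_j|^2,
\]
\[
\psi:=-\log\phi=\sum_{k\ge1}\frac{|\sigma_k|^2}k,\qquad
A:=\sum_{k\ge1}|\sigma_k|^2,\qquad B:=\sum_{k\ge1}|\sigma^+_k|^2 .
\]
For $q=0$, $\phi$ is the function used in \cite{OK}. In general $\psi$ is the squared cepstral distance to white noise of \cite{M00}; see also \cite{C25}.

Write $g=\beta\,d\theta^*H\,d\theta$. The matrix $H$ is Hermitian, and it is real when $\theta$ is real. Cauchy's formula gives $\det G=\delta/\phi_+$. The Jacobian of $\xi\mapsto\theta$ is, up to sign, the product of the Vandermonde determinants of the poles and of the zeros. Hence $\det H=|\Res|^2/\phi_+$, on all of $\Theta$ by continuity (compare \cite{CM1}). So $g$ is positive definite and, up to constant factors,
\begin{equation}\label{vol}
\pi_J\,d\theta=|\Res|^\beta\phi_+^{-\beta/2}\,d\theta=(\det G)^{\beta/2}\,d\xi .
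\end{equation}
Here $d\xi$ is Lebesgue measure in the independent roots. For $\F=\R$ these are the real roots and one root from each conjugate pair. Exchanging $a$ and $b$ is an isometry that preserves $\phi$, $A$ and $M$.

We use two classical facts; see \cite[Chs.~1, 2, 6]{Simon}. First, by the strong Szeg\H o theorem, $\det T_N(S_\theta)$ is nondecreasing in $N$, starts at $\av{S_\theta}\ge1$ and tends to $1/\phi$. For $q=0$ it equals $1/\phi$ once $N\ge p$. Applying this to $S_\theta$ and $1/S_\theta$ gives
\begin{equation}\label{szego}
1\le\det\Sigma_\theta\le1/\phi,\qquad M\le2/\phi .
\end{equation}
Second, let $q=0$. The recursion
\begin{equation}\label{lev}
a^{(0)}=1,\qquad a^{(k)}(w)=a^{(k-1)}(w)-\alpha_kw^k\,\overline{a^{(k-1)}(1/\bar w)},\qquad a=a^{(n)},
\end{equation}
is a bijection from $\{\alpha\in\F^n:\max|\alpha_k|<1\}$ onto $\Theta$, and
\begin{equation}\label{verb}
\av{S_\theta}=\prod_k(1-|\alpha_k|^2)^{-1},\qquad \phi=\prod_k(1-|\alpha_k|^2)^k .
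\end{equation}
Its Jacobian is bounded. For $\F=\C$ the Jacobian is $\prod_k(1-|\alpha_k|^2)^{k-1}$, because at step $k$ the real-linear part has the eigenvalues $1\pm|\alpha_k|$, each $k-1$ times.

For $q=0$ we also have $\av{S_\theta}\ge4^{1-n}/(1-|\xi_i|^2)$ for each $i$. Therefore
\begin{equation}\label{pure}
\text{if $pq=0$, then $A\le CM$ and the sets $\{\psi\le\nu\}$ are compact.}
\end{equation}

\section{Main Theorem}\label{sec:main}

We propose the priors
\[
\pi_s:=\phi^{\beta s}\pi_J,\qquad 0<s\le1 .
\]
For complex AR models, $\pi_s$ is the $\kappa$-prior of \cite{OK} with $\kappa=1-2s$. The bottom of the spectrum of $-\Delta$ is
\[
\lambda:=\inf_{0\ne v\in C_c^\infty(\Theta)}\frac{\int|\nabla v|^2\pi_J\,d\theta}{\int v^2\pi_J\,d\theta}.
\]

\begin{thm}[Main Theorem]\label{thm:main}
Let $\F\in\{\R,\C\}$, and let $p,q\ge0$ with $n=p+q\ge1$.
\begin{enumerate}
\item[(i)] Each $\pi_s$ is proper and, uniformly on compact subsets of $\Theta$,
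\[
R(\hat S_{\pi_J}\mid\theta)-R(\hat S_{\pi_s}\mid\theta)=\frac{\beta\{s\,n(n+1)+2sB-2s^2A\}}{N^2}+O(N^{-5/2}).
\]
The gain of $\hat S_{\pi_s}$ is at least $\beta\{s\,n(n+1)-4s^2pq\}>0$. No cut-off is needed for $\pi_s$ if $\F=\C$ and $s>1/2$, or if $pq=0$ and $s=1$.
\item[(ii)] $\Lambda=2\lambda$, and this gain is attained by $\hat S_\pi$ for some prior $\pi$.
\item[(iii)] If $pq=0$, then $\Lambda=\beta n(n+1)$. Up to a constant factor, $\pi_1$ is the only prior that attains this gain.
\item[(iv)] There is an absolute constant $C$ such that
\[
\beta\max\Bigl\{n(n+1)-4pq,\ \frac{(n+1)^2}4\Bigr\}\le\Lambda\le Cn^2 .
\]
The two lower bounds are achieved by $\pi_s$ with $s=1$ and $s=(n+1)/(2n)$, respectively. If $\F=\C$, then also $\Lambda\le2n(n+1)+8pq$.
\end{enumerate}
\end{thm}

The proof is assembled in Appendix~\ref{app:main}. By (iv), the explicit priors are always optimal up to an absolute factor. For $\F=\C$, the prior $\pi_1$ achieves $(1-o(1))\Lambda$ whenever $\min(p,q)/n\to0$.

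\section{Super-harmonic priors on ARMA models}\label{sec:priors}

The construction rests on the fact that $\nabla\psi$ generates a simultaneous dilation of all poles and zeros. This lets us compute $\Delta\psi$ without inverting the metric, for both fields at once.

\begin{prop}\label{prop:key}
For $0<s\le1$, the function $u_s:=\phi^{\beta s/2}$ satisfies
\[
-2\,\frac{\Delta u_s}{u_s}=\beta\{s\,n(n+1)+2sB-2s^2A\}\ge\beta\{s\,n(n+1)-4s^2pq\}.
\]
\end{prop}

\begin{IEEEproof}
Let $Y$ be the vector field that generates $\xi\mapsto e^t\xi$. This flow multiplies the $k$-th coefficients of $a$ and $b$ by $e^{kt}$, so $Y$ is smooth on $\Theta$, and $Y\sigma_k=k\sigma_k$. By \eqref{metric}, for every tangent vector $X$,
\[
g(Y,X)=\beta\,\Re\sum_k\frac{\bar\sigma_k\,X\sigma_k}{k}=\frac\beta2X\psi .
\]
Hence $\nabla\psi=2Y/\beta$ and $|Y|^2=\beta A$.

The divergence of $Y$ with respect to $d\theta$ is $\beta\{p(p+1)+q(q+1)\}/2$. Moreover $Y\log|\Res|=pq$. From $\log\phi_+=-\sum_k|\sigma_k^+|^2/k$ we get $Y\log\phi_+=-2B$. Thus \eqref{vol} gives
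\[
\dv Y=\beta\{n(n+1)/2+B\}.
\]
Since $\nabla u_s=-su_sY$, we have $-\Delta u_s/u_s=s\dv Y-s^2|Y|^2$. This is the asserted identity.

For $|w|<1$ we have $\Re\,\frac w{1-w}>-\frac12$. Therefore
\[
A-B=-4\sum_{i\le p<j}\Re\,\frac{\xi_i\bar\xi_j}{1-\xi_i\bar\xi_j}\le2pq .
\]
It follows that $2sB-2s^2A\ge2s(1-s)B-4s^2pq\ge-4s^2pq$.
\end{IEEEproof}

The case $s=1$ answers the question of \cite{TK} by an explicit formula.

\begin{corollary}
On every real or complex ARMA model, $\phi^{\beta/2}$ is a positive super-harmonic function, and
$-\Delta\phi^{\beta/2}\ge\frac\beta2\{(p-q)^2+p+q\}\,\phi^{\beta/2}$.
\end{corollary}

For smooth $u>0$ and $v\in C_c^\infty(\Theta)$, integration by parts gives the standard identity
\begin{equation}\label{ground}
\int|\nabla v|^2\pi_J\,d\theta=\int\Bigl(-\frac{\Delta u}u\,v^2+u^2\Bigl|\nabla\frac vu\Bigr|^2\Bigr)\pi_J\,d\theta .
\end{equation}
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Put $\chi_\nu:=\chi(\psi-\nu)$.

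\begin{prop}\label{prop:pure}
Let $pq=0$. Then $\lambda=\beta n(n+1)/2$, and $\int|\nabla u_1|^2\pi_J\,d\theta=\lambda\int u_1^2\pi_J\,d\theta<\infty$. Every smooth $u>0$ with $-\Delta u\ge\lambda u$ is a constant multiple of $u_1$.
\end{prop}

\begin{IEEEproof}
Here $A=B$, so $-\Delta u_1=\lambda'u_1$ with $\lambda':=\beta n(n+1)/2$. By \eqref{ground}, $\lambda\ge\lambda'$. By \eqref{pure}, $v_\nu:=\chi_\nu u_1$ has compact support. By \eqref{pure} and Lemma~\ref{lem:int}(b), $\int(1+A)u_1^2\pi_J\,d\theta<\infty$. Hence, as $\nu\to\infty$,
\begin{equation}\label{null}
\int\bigl(|\nabla v_\nu|^2-\lambda'v_\nu^2\bigr)\pi_J\,d\theta=\int u_1^2|\nabla\chi_\nu|^2\pi_J\,d\theta\le C\int_{\psi\ge\nu}Au_1^2\pi_J\,d\theta\to0 .
\end{equation}
This gives $\lambda=\lambda'$ and, by dominated convergence, the identity for $u_1$.

If $-\Delta u\ge\lambda u$, then \eqref{ground} and \eqref{null} give $\int u^2|\nabla(v_\nu/u)|^2\pi_J\,d\theta\to0$. On each compact set $v_\nu=u_1$ for large $\nu$. So $u_1/u$ is constant on the connected set $\Theta$.
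\end{IEEEproof}

\section{Upper bounds for mixed models}\label{sec:upper}

In this section $pq>0$. For $\F=\C$ we use $\phi_+$, the ground state of $\mathrm{AR}(n)$, as a test function. Its energy reduces to a fourth moment of a random polynomial.

Let $d\mathsf a$ be area measure on the unit disk $\mathbb D$, normalized to mass one. On complex $\mathrm{AR}(m)$, let $\mu_m$ be the probability measure proportional to $\phi^2\pi_J\,d\theta=\phi\,d\theta$. By \eqref{verb} and the Jacobian of \eqref{lev}, the $\alpha_k$ are independent under $\mu_m$, with laws $2k(1-|\alpha|^2)^{2k-1}d\mathsf a$. Also
\begin{equation}\label{Z}
Z_m:=\int_{\mathbb D^m}\phi_+^2\det G\,d\mathsf a^m=m!\prod_{k=1}^m\frac1{2k}=2^{-m}.
\end{equation}

\begin{lemma}\label{lem:moment}
Write $a(w)^2=\sum_{k\ge0}f_kw^k$. Under $\mu_m$, $\ \mathcal J_m:=\sum_{k\ge0}\E|f_k|^2/(k+1)\le m+1$.
\end{lemma}

\begin{IEEEproof}
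We first show that $\E|f_k|^2\le k+1$. Since $a^2=\exp(-2\sum_j\sigma_jw^j/j)$, the holomorphic function $f_k$ satisfies $df_k=-2\sum_{j=1}^kf_{k-j}\,d\sigma_j/j$. Let $\|\cdot\|$ be the norm dual to $\sum_j|d\sigma_j/j|^2$. Then $\|df_k\|^2\le4\sum_{j<k}|f_j|^2$. The metric is K\"ahler, so $\Delta|f_k|^2=2\|df_k\|^2$. By homogeneity, $Y|f_k|^2=2k|f_k|^2$.

We have $\phi^{-2}\dv(\phi^2\nabla h)=\Delta h-2Yh$. For $h=|f_k|^2$ this function has mean zero. Indeed, it is bounded, $|\nabla h|$ is bounded, and inserting $\chi_\nu$ produces an error $O(\int_{\psi\ge\nu}A^{1/2}d\mu_m)\to0$. Therefore
\[
2k\,\E|f_k|^2=\E\|df_k\|^2\le4\sum_{j<k}\E|f_j|^2 .
\]
Since $f_0=1$, induction gives $\E|f_k|^2\le k+1$.

Next let $|w|=1$. By \eqref{lev}, $|a^{(k)}(w)|=|a^{(k-1)}(w)|\,|1-\alpha_k\zeta|$, where $|\zeta|=1$ and $\zeta$ is independent of $\alpha_k$. Moreover
\[
\E|1-\alpha_k|^4=1+\frac4{2k+1}+\frac1{(2k+1)(k+1)}=\frac{(2k+3)(k+2)}{(2k+1)(k+1)} .
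\]
By Parseval's identity, $\sum_k\E|f_k|^2=(2m+3)(m+2)/6$. Combining the two facts,
\[
\mathcal J_m\le\frac1{m+1}\sum_{k\ge0}\E|f_k|^2+\sum_{k=0}^m\Bigl(1-\frac{k+1}{m+1}\Bigr)
=\frac{(2m+3)(m+2)}{6(m+1)}+\frac m2\le m+1 .
\]
\end{IEEEproof}

\begin{prop}\label{prop:upC}
If $\F=\C$, then $\lambda\le n(n+1)+4pq$.
\end{prop}

\begin{IEEEproof}
For a real function $F$ on $\mathbb D^n$ put
\[
e_{ij}(F):=2\int(G^{-1})_{ji}\,\partial_iF\,\overline{\partial_jF}\,\det G\,d\mathsf a^n,\qquad\partial_i:=\partial/\partial\xi_i .
\]
Suppose that $F$ is symmetric in all $n$ variables, smooth, and compactly supported away from the diagonals $\xi_i=\xi_j$. Then $F$ defines an element of $C_c^\infty(\Theta)$, and \eqref{metric} and \eqref{vol} give
\begin{equation}\label{test}
\lambda\int F^2\det G\,d\mathsf a^n\le\sum_{i,j}\epsilon_i\epsilon_je_{ij}(F).
\end{equation}
The right side is at most $n\sum_ie_{ii}(F)$. Also $(G^{-1})_{ii}\det G$ is the determinant of $G$ with row and column $i$ removed, which is locally bounded on $\mathbb D^n$.

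We see below that $e_{ii}(\phi_+)<\infty$. It follows that \eqref{test} extends to $F=\phi_+$. First multiply $\phi_+$ by $\chi(-\log\phi_+-\nu)$ and use dominated convergence. Then multiply by logarithmic cut-off functions of the $|\xi_i-\xi_j|$. Their energies tend to zero because the diagonals have real codimension two.

For $F=\phi_+$, symmetry gives $e_{ii}=e$ and $e_{ij}=e'$ for $i\ne j$. Proposition~\ref{prop:pure} for $\mathrm{AR}(n)$ reads
\[
ne+n(n-1)e'=n(n+1)Z_n .
\]
To compute $e$, put $w=\bar\xi_n$, and let $\tilde a$ and $\tilde\phi$ be the polynomial and the function $\phi$ of the $\mathrm{AR}(n-1)$ model with poles $\xi_1,\dots,\xi_{n-1}$. Then $\phi_+=\tilde\phi\,(1-|w|^2)|\tilde a(w)|^2$. With $f=\tilde a^2$ we get
\[
|\partial_n\phi_+|=\tilde\phi\,\bigl|\tfrac12(1-|w|^2)f'(w)-\bar wf(w)\bigr| .
\]
The monomials of $f$ contribute mutually orthogonal terms, and
\[
\int_0^1t^{k-1}\Bigl\{\frac k2(1-t)-t\Bigr\}^2dt=\frac1{2(k+1)}\qquad(k\ge0).
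\]
Hence $e=Z_{n-1}\mathcal J_{n-1}\le2nZ_n$ by \eqref{Z} and Lemma~\ref{lem:moment}. Consequently $-e'=\{e-(n+1)Z_n\}/(n-1)\le Z_n$. Now \eqref{test} gives
\[
\lambda Z_n\le ne+\{n(n-1)-4pq\}e'\le\{n(n+1)+4pq\}Z_n .
\]
\end{IEEEproof}

For $\F=\R$ we confine the roots to small disks about equally spaced points.

\begin{prop}\label{prop:upR}
If $\F=\R$, then $\lambda\le Cn^2$ with an absolute constant $C$.
\end{prop}

\begin{IEEEproof}
All constants in this proof are absolute. Let $\zeta_1,\dots,\zeta_n$ be the roots of $w^n=-1$ if $p$ and $q$ are both even, and of $w^n=1$ otherwise. They can be ordered so that the first $p$ form a set closed under conjugation. Put $\xi_j=\zeta_je^{\tau_j/n}$ with $|\tau_j+\frac14|<\frac18$. Require conjugate $\zeta_j$ to carry conjugate $\tau_j$, so that $\tau_j$ is real when $\zeta_j$ is real. This gives $n$ real coordinates on an open subset of $\Theta$.

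The matrix $n^{-1/2}[\zeta_j^k]_{0\le k<n}$ is unitary, and $|\tau_j|\le\frac12$. Expanding $e^{k\tau_j/n}$ in its power series, as in the classical perturbation argument for nonharmonic Fourier series, we obtain for $x\in\C^n$
\[
\Bigl(\sum_{k=0}^{n-1}\Bigl|\sum_jx_j\xi_j^k\Bigr|^2\Bigr)^{1/2}\ge\sqrt n\,|x|\Bigl(1-\sum_{l\ge1}\frac{2^{-l}}{l!}\Bigr)=(2-\sqrt e)\sqrt n\,|x| .
\]
Take $x_j=\epsilon_jd\xi_j$ in \eqref{metric}. This gives $g\ge c|d\tau|^2/n$, so $|\nabla v|^2\le Cn|\partial_\tau v|^2$.

By \eqref{vol}, the volume density in $\tau$ is proportional to $\varpi:=(\det G)^{1/2}\prod_j|\xi_j|$. Cauchy's formula gives
\[
\partial_j\log\det G=\frac{\bar\xi_j}{1-|\xi_j|^2}+\sum_{i\ne j}\frac{1-|\xi_i|^2}{(\xi_j-\xi_i)(1-\xi_j\bar\xi_i)} .
\]
Here $1-|\xi_i|^2\asymp1/n$, $\ |1-\xi_j\bar\xi_i|\ge|\xi_j-\xi_i|\ge c|\zeta_j-\zeta_i|$, and $\sum_{i\ne j}|\zeta_j-\zeta_i|^{-2}\le Cn^2$. So this derivative is $O(n)$, and each $\tau$-derivative of $\log\varpi$ is $O(1)$.

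Take $v=\varpi^{-1/2}\prod h(\tau_j)$. The product runs over the independent roots, and $h$ is a fixed bump function supported in $|\tau+\frac14|<\frac18$ and positive at the center. Each coordinate contributes $O(n)$ to the Rayleigh quotient, so the quotient is at most $Cn^2$.
\end{IEEEproof}

\section{The real $\mathrm{ARMA}(1,1)$ model}\label{sec:example}

Parts (iii) and (iv) of the Main Theorem might suggest that $\Lambda=\beta n(n+1)$ always holds. It does not.

\begin{prop}
For real $\mathrm{ARMA}(1,1)$, $\Lambda\ge45/7>6=\beta n(n+1)$.
\end{prop}

\begin{IEEEproof}
The two components of $\Theta$ are isometric. On $\xi_1>\xi_2$ write $\xi_1=\cos(\vartheta-\vartheta')$ and $\xi_2=\cos(\vartheta+\vartheta')$, with $0<\vartheta'<\min(\vartheta,\pi-\vartheta)$. Put
\[
x=\log\tan\tfrac\vartheta2-\log\tan\tfrac{\vartheta'}2,\qquad y=-\log\tan\tfrac\vartheta2-\log\tan\tfrac{\vartheta'}2 .
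\]
The component becomes the quadrant $x,y>0$, and \eqref{metric} becomes
\[
g=\frac{4(\sin^2\vartheta'\,d\vartheta^2+\sin^2\vartheta\,d\vartheta'^2)}{\sin^2\vartheta+\sin^2\vartheta'}=\frac{2(dx^2+dy^2)}{1+\cosh x\cosh y}.
\]
Let $t=x^2+y^2$ and $u=xy(1+t/7)^{-2}$. Then $-(u_{xx}+u_{yy})=\frac{24}7(1+t/7)^{-2}u$. Also
\[
\frac{1+\cosh x\cosh y}2\ge1+\frac t4+\frac{t^2}{48}\ge\frac{15}{16}\Bigl(1+\frac t7\Bigr)^2,
\]
since $\frac1{16}-\frac t{56}+\frac{t^2}{588}$ has negative discriminant. Thus $-\Delta u\ge\frac{45}{14}u$, and Proposition~\ref{prop:risk} applies.
\end{IEEEproof}

We have not been able to decide whether $\Lambda\ge\beta n(n+1)$ for all $p$ and $q$. We also make no claim of uniformity as $\theta$ approaches a unit root or a pole--zero cancellation.

\appendices

\section{Localization of the posterior}\label{app:loc}

In the appendices the orders $p,q$ are fixed. In Appendices~\ref{app:loc}--\ref{app:all}, the true parameter $\theta_0$ ranges over a compact set $K\subset\Theta$, and $S_0:=S_{\theta_0}$. The positive constants $c,C$ may change from line to line, and they do not depend on $\theta_0$ or $N$.

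We need the following trace formula; compare \cite{Tan83}. Suppose that the symbols $f_j$ satisfy $\sum_k(1+|k|)|\hat f_j(k)|\le C$, that $e_j=\pm1$, and that $f_j\ge c$ whenever $e_j=-1$. Then, for a fixed number of factors,
\begin{equation}\label{trace}
\tr\prod_jT_N(f_j)^{e_j}=N\Bigl\langle\prod_jf_j^{e_j}\Bigr\rangle+O(1).
\end{equation}
Indeed, $T_N(f)$ differs from the circulant matrix with symbol $f$ by at most $\sum_k|k||\hat f(k)|$ in trace norm. The same holds for the inverses, up to a constant. For circulants, \eqref{trace} is the error bound for a Riemann sum.

Let $H$ be a Hermitian matrix over $\F$ of bounded norm. Then $z^*Hz$ is a sum of $N$ independent chi-square variables with bounded weights. Its deviation from its mean is $O(\sqrt N)$ in every $L^m$, and it exceeds a fixed multiple of $N$ with probability $O(e^{-cN})$. Also $\mathrm{Cov}(z^*Hz,z^*H'z)=\frac2\beta\tr(H\Sigma_{\theta_0}H'\Sigma_{\theta_0})$.

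\begin{lemma}\label{lem:good}
Let $\varrho>0$ be small enough, and let $U:=\{|\theta-\theta_0|\le\varrho\}\subset\Theta$. There are events $\Omega_N$ of probability $1-O(e^{-cN})$ on which $|z|^2\le CN$ and the following hold.
\begin{enumerate}
\item[(a)] $L_\theta\le e^{-cN}L_{\theta_0}$ for all $\theta\in\Theta\setminus U$.
\item[(b)] Each derivative of $\ell/N$ is bounded on $U$, and its Hessian is at most $-cI$ on $U$. There is a critical point $\hat\theta$ with $|\hat\theta-\theta_0|\le\min\{\varrho/2,\,C|\partial\ell(\theta_0)|/N\}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Near $K$, the matrices $\Sigma_\theta^{\pm1}$ and their derivatives have bounded norms. So each derivative of $\ell$ is $O(N+|z|^2)$ there. At $\theta_0$ the gradient of $\ell$ has mean $0$, and by \eqref{trace} the Hessian has mean $-Ng+O(1)$. Concentration now gives (b) for small $\varrho$.

For (a), consider the compact set of pairs $(\theta_0,\theta)\in K\times\overline\Theta$ with $|\theta-\theta_0|\ge\varrho$. Since $\av{\log S_\theta}=0$ on $\overline\Theta$, Jensen's inequality gives $\av{S_0/S_\theta}\ge1$, with equality only if $S_\theta=S_0$ almost everywhere. Equality forces the outer functions $b/a$ at $\theta$ and $\theta_0$ to agree. As $\Res(\theta_0)\ne0$, this means $\theta=\theta_0$. By monotone convergence and compactness, there is therefore an $\varepsilon>0$ with
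\[
\Bigl\langle\frac{|a|^2S_0}{|b|^2+\varepsilon}\Bigr\rangle>1+\varepsilon
\]
for all such pairs, where $a,b$ belong to $\theta$.

Let $F$ be the $(N-p)\times N$ matrix of the filter $a$. Then $F\Sigma_\theta F^*=T_{N-p}(|b|^2)$. Hence, for $\theta\in\Theta$,
\[
\Sigma_\theta^{-1}\ge F^*(F\Sigma_\theta F^*)^{-1}F\ge F^*T_{N-p}(|b|^2+\varepsilon)^{-1}F=:H_\theta .
\]
The map $\theta\mapsto H_\theta$ is bounded and Lipschitz on $\overline\Theta$ in operator norm, uniformly in $N$. Since $F\Sigma_{\theta_0}F^*=T_{N-p}(|a|^2S_0)$, formula \eqref{trace} gives $\E z^*H_\theta z\ge(1+\varepsilon)N-C$.

Apply concentration at the points of a fixed finite net, and use $|z|^2\le CN$. Outside an event of probability $O(e^{-cN})$, we get $z^*H_\theta z\ge(1+\varepsilon/2)N$ for all $\theta\notin U$, and $z^*\Sigma_{\theta_0}^{-1}z\le(1+\varepsilon/4)N$. By \eqref{szego}, $\log\det\Sigma_\theta\ge0$ and $\log\det\Sigma_{\theta_0}\le C$. This proves (a).
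\end{IEEEproof}

\begin{lemma}\label{lem:local}
Let $\pi$ be a prior, and let $\Theta_N\supset U$ satisfy \eqref{cut}. Let $\tilde S_\pi$ be the posterior mean of $S_\theta$ under $\pi1_U$. On $\Omega_N$, the posterior probability of $\Theta_N\setminus U$ is $O(e^{-cN})$. Moreover,
\[
R(\hat S_\pi\mid\theta_0)=\E\bigl[\KL{S_0}{\tilde S_\pi}1_{\Omega_N}\bigr]+O(e^{-cN}).
\]
\end{lemma}

\begin{IEEEproof}
Put $\tau:=N+|z|^2$. For $|\theta-\theta_0|\le\varrho/\tau$ we have $|\ell(\theta)-\ell(\theta_0)|\le C$. So, for every $z$,
\begin{equation}\label{den}
\int_UL_\theta\pi\,d\theta\ge c\,\tau^{-\beta n}L_{\theta_0}.
\end{equation}
On $\Omega_N$, Lemma~\ref{lem:good}(a), \eqref{cut} and \eqref{den} show that the posterior integral of $M$ over $\Theta_N\setminus U$ is $O(e^{-cN})$. Hence $\hat S_\pi\ge\tilde S_\pi/2\ge c$ and $\av{|\hat S_\pi-\tilde S_\pi|}=O(e^{-cN})$. The two losses therefore differ by $O(e^{-cN})$ on $\Omega_N$.

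For every $z$, Jensen's inequality gives $\KL{S_0}{\hat S_\pi}\le C\av{\hat S_\pi+1/\hat S_\pi}\le C\bar M$, where $\bar M$ is the posterior mean of $M$. By Jensen's inequality, \eqref{den} and Fubini's theorem,
\[
\E\bigl[\tau^{-\beta n}\bar M^r\bigr]\le C\int_{\Theta_N}M^r\pi\,d\theta\le CN^C .
\]
All moments of $\tau$ grow polynomially in $N$. H\"older's inequality thus gives $\E[\bar M1_{\Omega_N^c}]=O(e^{-cN})$.
\end{IEEEproof}

In particular, changing the cut-off changes the risk by $O(e^{-cN})$ on compact sets.

\section{Proof of Proposition~\ref{prop:risk}}\label{app:risk}

By Lemma~\ref{lem:local} we may work on $\Omega_N$ with $\tilde S_{\pi_J}$ and $\tilde S_\pi$. Choose real linear coordinates in which $g(\theta_0)=I$. Subscripts on $\ell$ and $S$ denote derivatives at $\theta_0$, and repeated indices are summed. We write $O_L(\cdot)$ for a bound that holds on $\Omega_N$ in every $L^m$. Define
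\[
P_{ij,k}:=\frac\beta2\Bigl\langle\frac{S_{ij}S_k}{S_0^2}\Bigr\rangle,\qquad
Q_{ij,k}:=P_{ij,k}-\beta\Bigl\langle\frac{S_iS_jS_k}{S_0^3}\Bigr\rangle,\qquad
\mathcal D(\theta):=\KL{S_0}{S_\theta}.
\]
Direct differentiation shows that the third derivatives of $\mathcal D$ at $\theta_0$ satisfy
\begin{equation}\label{third}
\mathcal D_{ijk}=P_{jk,i}+Q_{ij,k}+Q_{ik,j}=\partial_kg_{ij}+Q_{ij,k}.
\end{equation}
Put $m_{ij}:=\ell_{ij}+N\delta_{ij}$. By \eqref{trace} and the facts on quadratic forms in Appendix~\ref{app:loc},
\begin{equation}\label{mom}
\E\ell_i=0,\qquad\E\ell_i\ell_j=N\delta_{ij}+O(1),\qquad\E m_{ij}\ell_k=NQ_{ij,k}+O(1).
\end{equation}
For the same reasons $\ell_i$, $m_{ij}$ and $\ell_{ijk}+N\mathcal D_{ijk}$ are $O_L(N^{1/2})$.

\emph{The maximum likelihood estimator.} Let $t:=\hat\theta-\theta_0=O_L(N^{-1/2})$. Expanding $\partial\ell(\hat\theta)=0$ gives $t_i=\ell_i/N+O_L(N^{-1})$ and
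\begin{equation}\label{score}
\partial_i\mathcal D(\hat\theta)=t_i+\tfrac12\mathcal D_{ijk}t_jt_k+O_L(N^{-3/2})=\frac{\ell_i}N+\frac{m_{ij}\ell_j}{N^2}+O_L(N^{-3/2}).
\end{equation}
Let $J_{ij}:=-\partial_i\partial_j\ell(\hat\theta)/N$, with inverse $J^{ij}$. By \eqref{third},
\[
J_{ij}=g_{ij}(\hat\theta)-(m_{ij}-Q_{ij,k}\ell_k)/N+O_L(N^{-1}).
\]
Let $V:=\nabla\log(\pi/\pi_J)$ and $\hat V_i:=J^{ij}\,\partial_j\log(\pi/\pi_J)(\hat\theta)$. With $V$ and its derivatives evaluated at $\theta_0$,
\[
\hat V_i=V_i+\frac{\ell_k\,\partial_kV_i+(m_{ij}-Q_{ij,k}\ell_k)V_j}N+O_L(N^{-1}).
\]
Multiply this by \eqref{score} and use \eqref{mom}. The term $m_{ij}-Q_{ij,k}\ell_k$ has covariance $O(1)$ with $\ell_i$, so
\begin{equation}\label{first}
N\,\E\bigl[\hat V_i\,\partial_i\mathcal D(\hat\theta)1_{\Omega_N}\bigr]=\partial_iV_i+V_iQ_{ij,j}+O(N^{-1/2}).
\end{equation}

\emph{The posterior means.} Lemma~\ref{lem:good}(b) allows Laplace's method with a uniform remainder on $\Omega_N$. For a smooth function $f$, its posterior mean under $\pi1_U$ is
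\begin{equation}\label{laplace}
f(\hat\theta)+\frac{\mathcal A_\pi f}N+O(N^{-2}),\qquad
\mathcal A_\pi f:=J^{ij}\Bigl(\frac{\partial_i\partial_jf}2+\partial_if\,\partial_j\log\pi+\partial_if\,J^{kl}\frac{\partial_j\partial_k\partial_l\ell}{2N}\Bigr)\Big|_{\hat\theta}.
\end{equation}
Put $\bar\pi:=\sqrt{\pi\pi_J}$ and $S_*:=(\tilde S_\pi+\tilde S_{\pi_J})/2$. Uniformly in $\omega$,
\[
\tilde S_\pi-\tilde S_{\pi_J}=\frac{\hat V_i\,\partial_iS_{\hat\theta}}N+O(N^{-2}),\qquad
S_*=S_{\hat\theta}+\frac{\mathcal A_{\bar\pi}S}N+O(N^{-2}).
\]

\emph{The loss difference.} Expanding the loss about the midpoint $S_*$ gives
\begin{align*}
\KL{S_0}{\tilde S_\pi}-\KL{S_0}{\tilde S_{\pi_J}}
&=\frac\beta2\Bigl\langle(\tilde S_\pi-\tilde S_{\pi_J})\frac{S_*-S_0}{S_*^2}\Bigr\rangle+O(N^{-3})\\
&=\frac{\hat V_i\,\partial_i\mathcal D(\hat\theta)}N+\frac{V_i}{N^2}\Bigl(\frac{P_{jj,i}}2+\partial_i\log\bar\pi-\frac{\mathcal D_{ijj}}2\Bigr)+O_L(N^{-5/2}).
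\end{align*}
By \eqref{third}, $(P_{jj,i}-\mathcal D_{ijj})/2=-Q_{ij,j}$, which cancels the corresponding term in \eqref{first}. Therefore
\[
N^2\bigl\{R(\hat S_\pi\mid\theta_0)-R(\hat S_{\pi_J}\mid\theta_0)\bigr\}=\partial_iV_i+V_i\,\partial_i\log\bar\pi+O(N^{-1/2}).
\]
Since $\bar\pi=u\pi_J$ and $V=2\nabla u/u$, the main term is $u^{-1}\dv(uV)=2\Delta u/u$. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:all}}\label{app:all}

Let $v\ne0$. Choose compact sets $K=\operatorname{supp}v\subset K'\subset K''\subset\Theta$, each in the interior of the next. Take $\varrho$ so small that the balls $U$ about points of $K$ lie in $K'$, and those about points of $K'$ lie in $K''$. A bar denotes the posterior mean under $\pi_J1_{K''}$. By Lemma~\ref{lem:local}, we may replace $\hat S_{\pi_J}$ by $\bar S$ on $K$.

The posterior mean of $S_\theta$ under $v^2\pi_J$ is $S_v:=\overline{Sv^2}/\overline{v^2}$. Both $S_v$ and $\bar S$ lie in $[c,C]$, so
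\[
Z:=\KL{S_v}{\bar S}\le C\|S_v-\bar S\|_\infty^2\le C .
\]
Under $v^2\pi_J$, the posterior expected loss of any $S'$ exceeds that of $S_v$ by exactly $\KL{S_v}{S'}$; compare \cite{A75}. Let $m,m',m''$ be the marginal densities of $z$ for $v^2\pi_J$, $\pi_J1_{K'}$, $\pi_J1_{K''}$. It follows that
\[
\int\bigl\{R(\bar S\mid\theta)-R(\hat S\mid\theta)\bigr\}v^2\pi_J\,d\theta\le\int Z\,m\,dz .
\]
We have $m=\overline{v^2}\,m''$. By Lemma~\ref{lem:local}, $m''\le(1+1/N)m'$ outside a set of $m$-measure $O(e^{-cN})$. Hence
\begin{equation}\label{change}
\int Z\,m\,dz\le\Bigl(1+\frac1N\Bigr)\int_{K'}\E_{\theta_0}\bigl[\overline{v^2}Z\bigr]\pi_J(\theta_0)\,d\theta_0+O(e^{-cN}).
\end{equation}

Now fix $\theta_0\in K'$. The complement of $\Omega_N$ contributes $O(e^{-cN})$. On $\Omega_N$, Lemmas~\ref{lem:good} and~\ref{lem:local} give $\overline{|\theta-\hat\theta|^k}\le C_kN^{-k/2}$. We also have
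\[
\overline{v^2}\,(S_v-\bar S)=\overline{(S-\bar S)v^2}=\overline{(S-\bar S)(v-\bar v)(v+\bar v)} .
\]
The Cauchy--Schwarz inequality and $\overline{(v+\bar v)^2}\le4\overline{v^2}$ yield
\[
N^2\,\overline{v^2}Z\le CN^2\sup_\omega\overline{(S-\bar S)^2(v-\bar v)^2}\le C\bigl(|dv(\hat\theta)|^2+N^{-1}\bigr).
\]
Thus $N^2\E_{\theta_0}[\overline{v^2}Z]$ is bounded on $K'$, and it tends to $0$ wherever $dv(\theta_0)=0$. This covers almost every zero of $v$.

If $v(\theta_0)\ne0$, apply \eqref{laplace} to $S$, $v^2$ and $Sv^2$. It gives $N(S_v-\bar S)\to2g(\nabla v,\nabla S)/v$ at $\theta_0$, in probability and uniformly in $\omega$. Hence $N^2\overline{v^2}Z\to2|\nabla v(\theta_0)|^2$ in probability. Dominated convergence in \eqref{change} completes the proof. \hfill$\blacksquare$

\section{Existence of Bayesian predictive power spectral densities}\label{app:exist}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:inf}]
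Here $\pi_J\propto1/\phi=\det\Sigma_\theta$, so the posterior density is proportional to $\exp(-z^*\Sigma_\theta^{-1}z)$. Since $\Sigma_\theta\ge4^{-p}I$, this lies between two positive constants on the bounded set $\Theta$. By rotation invariance, $\int_\Theta S_\theta(\omega)\,d\theta$ does not depend on $\omega$, so it equals $\int_\Theta\av{S_\theta}\,d\theta$. By \eqref{verb}, the last integral contains the divergent factor $\int(1-|\alpha_1|^2)^{-1}d\mathsf a(\alpha_1)$.
\end{IEEEproof}

\begin{lemma}\label{lem:int}
\begin{enumerate}
\item[(a)] $\int\phi^t\pi_J\,d\theta<\infty$ for every $t>0$.
\item[(b)] If $\F=\C$ and $s>1/2$, or if $pq=0$ and $s=1$, then $\int M^r\pi_s\,d\theta<\infty$ for some $r>1$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Since $\phi\le1$, we may assume that $t<1/2$ and $\kappa:=tn(n-1)<1/2$. We have $\phi=\phi_+/W^2$, where
\[
W:=\prod_{i\le p<j}|1-\xi_i\bar\xi_j|^2\ge|\Res|^2\ge c\,\delta .
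\]
Thus $\phi\le C/(\delta\det G)$. By \eqref{vol} and Hadamard's inequality,
\[
\phi^t\pi_J\,d\theta\le C\delta^{-t}\prod_i(1-|\xi_i|^2)^{t-\beta/2}\,d\xi,\qquad
\delta^{-t}\le1+\sum_{i<j}|\xi_i-\xi_j|^{-\kappa}.
\]
Each independent root carries a finite measure. It is $(1-|\xi|^2)^{t-1}d\mathsf a$ for $\F=\C$. For $\F=\R$ it is $(1-|\xi|^2)^{2t-1}d\mathsf a$ for a conjugate pair and $(1-\xi^2)^{t-1/2}d\xi$ for a real root.

Against each of these measures, $|\xi-w|^{-\kappa}$ has an integral bounded uniformly in $w\in\C$. In the planar cases, integrate over the angle first and use $|\xi-w|\ge|\xi||\sin(\arg\xi-\arg w)|$. In the real case, use H\"older's inequality and $\kappa<1/2$. Angular integration also shows that $|\xi-\bar\xi|^{-\kappa}$ is integrable for a conjugate pair. This proves (a).

(b) If $\F=\C$ and $s>1/2$, choose $1<r<2s$ and use \eqref{szego} and (a). If $pq=0$, we may take $q=0$, so that $M\le C\av{S_\theta}$. By \eqref{vol} and \eqref{verb},
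\[
M^r\pi_1\,d\theta\le C\prod_k(1-|\alpha_k|^2)^{k\beta/2-r}\,d\alpha ,
\]
which is integrable for $r<3/2$.
\end{IEEEproof}

\section{Proof of the Main Theorem}\label{app:main}

Since $\pi_s=u_s^2\pi_J$, part (i) follows from Propositions~\ref{prop:risk} and~\ref{prop:key} and Lemma~\ref{lem:int}. The lower bound on the gain is positive because $4pq\le n^2$.

If $\hat S$ has gain at least $c$, Proposition~\ref{prop:all} gives $c\int v^2\pi_J\,d\theta\le2\int|\nabla v|^2\pi_J\,d\theta$ for all $v\in C_c^\infty(\Theta)$. So $\Lambda\le2\lambda$. For the converse we use \cite[Theorem~2.1]{Sul}: on a connected noncompact Riemannian manifold without boundary, complete or not, the equation $-\Delta u=\mu u$ has a positive smooth solution for every $\mu$ not exceeding the bottom of the spectrum. Apply this with $\mu=\lambda$ on each component of $\Theta$. By Proposition~\ref{prop:risk}, the prior $u^2\pi_J$ has gain $2\lambda$. This proves (ii).

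By Proposition~\ref{prop:risk}, a prior $u^2\pi_J$ attains the gain $2\lambda$ exactly when $-\Delta u\ge\lambda u$. So (iii) follows from (ii) and Proposition~\ref{prop:pure}.

The lower bounds in (iv) are the cases $s=1$ and $s=(n+1)/(2n)$ of (i), again using $4pq\le n^2$. The upper bounds follow from (iii) if $pq=0$, and from (ii) and Propositions~\ref{prop:upC} and~\ref{prop:upR} if $pq>0$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{K99} F.~Komaki, ``Estimating method for parametric spectral densities,'' \emph{J. Time Ser. Anal.}, vol.~20, pp.~31--50, 1999.

\bibitem{K06} F.~Komaki, ``Shrinkage priors for Bayesian prediction,'' \emph{Ann. Statist.}, vol.~34, pp.~808--819, 2006.

\bibitem{TK} F.~Tanaka and F.~Komaki, ``Asymptotic expansion of the risk difference of the Bayesian spectral density in the ARMA model,'' arXiv:math/0510558, 2005; journal version in \emph{Sankhy\=a A}, vol.~73, 2011.

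\bibitem{T18} F.~Tanaka, ``Superharmonic priors for autoregressive models,'' \emph{Inf. Geom.}, vol.~1, pp.~215--235, 2018.

\bibitem{CM1} J.~Choi and A.~P. Mullhaupt, ``K\"ahlerian information geometry for signal processing,'' \emph{Entropy}, vol.~17, 2015; arXiv:1404.2006.

\bibitem{CM2} J.~Choi and A.~P. Mullhaupt, ``Geometric shrinkage priors for K\"ahlerian signal filters,'' \emph{Entropy}, vol.~17, 2015; arXiv:1408.6800.

\bibitem{OK} H.~Oda and F.~Komaki, ``Shrinkage priors on complex-valued circular-symmetric autoregressive processes,'' arXiv:2004.02389, 2020.

\bibitem{L80} B.~Ya. Levit, ``On the second order asymptotically minimax estimates,'' \emph{Teor. Veroyatnost. i Primenen.}, vol.~25, pp.~561--576, 1980.

\bibitem{L82} B.~Ya. Levit, ``Minimax estimation and positive solutions of elliptic equations,'' \emph{Teor. Veroyatnost. i Primenen.}, vol.~27, pp.~525--546, 1982.

\bibitem{M00} R.~J. Martin, ``A metric for ARMA processes,'' \emph{IEEE Trans. Signal Process.}, vol.~48, pp.~1164--1170, 2000.

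\bibitem{C25} J.~Choi, ``Hyperbolic decomposition of Dirichlet distance for ARMA models,'' arXiv:2504.01860, 2025.

\bibitem{Simon} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}. Providence, RI: Amer. Math. Soc., 2005.

\bibitem{Tan83} M.~Taniguchi, ``On the second order asymptotic efficiency of estimators of Gaussian ARMA processes,'' \emph{Ann. Statist.}, vol.~11, pp.~157--169, 1983.

\bibitem{A75} J.~Aitchison, ``Goodness of prediction fit,'' \emph{Biometrika}, vol.~62, pp.~547--554, 1975.

\bibitem{Sul} D.~Sullivan, ``Related aspects of positivity in Riemannian geometry,'' \emph{J. Differential Geom.}, vol.~25, pp.~327--351, 1987.

\end{thebibliography}

\end{document}
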